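\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{definition}{Definition}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\abs}[1]{\lvert #1\rvert}

\title{\vspace{-0.7cm}Small bases without universal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Bukh and Sudakov answered a question of Erd\H{o}s and Newman by showing
that in a group of order $n$ containing a suitable set of small doubling, any
$\sqrt n$ elements have a basis of size $O(\sqrt n\log\log n/\log n)$. We give
a one-page proof of their theorem that needs no assumption on the group.
A small refinement shows that the best constant is $4+o(1)$.
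\end{abstract}

\section{Introduction}
A set $B$ in a group $G$ is a \emph{basis} for $A\subset G$ if $A$ is contained
in $BB=\{bb': b,b'\in B\}$. Every $A$ has the basis $A\cup\{1\}$, and one would
like to know when a much smaller basis exists. Erd\H{o}s and Newman \cite{EN}
studied this for sets of integers. They found by counting that some sets of
$\sqrt n$ integers in $\{1,\dotsc,n\}$ need $c\sqrt n\log\log n/\log n$ basis
elements, and they left the following open.
\begin{question}
Does every $A\subset\{1,\dotsc,n\}$ with $\abs A\leq\sqrt n$ have a basis of
size $o(\sqrt n)$?
\end{question}
A basis modulo $n$ lifts to a basis in $\Z$ of at most twice the size, so it
is enough to consider $\Z/n\Z$. Alon, Bukh and Sudakov \cite{ABS} settled the
question for this group and many others. Their result uses the following
terms. As in their paper, all groups are assumed to be sufficiently large.
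\begin{definition}
A set $X\subset G$ is \emph{non-doubling} if $\abs{XX}\leq 3\abs X$. A group of
order $n$ satisfies the \emph{EN-condition} if each of its subsets with at most
$\sqrt n$ elements has a basis of size at most $50\sqrt n\log\log n/\log n$.
\end{definition}
\begin{theorem}[{\cite[Theorem~1.4]{ABS}}]\label{absthm}
A group of order $n$ satisfies the EN-condition whenever it has a non-doubling
subset of size between $\sqrt n\log^2n$ and $\sqrt n\log^{10}n$.
\end{theorem}

The proof in \cite{ABS}, which is the only earlier one we know, has three
stages. The group is covered by a few translates of the non-doubling set $X$.
Next, a small \emph{$k$-universal} set $U$ for $X$ is constructed, that is,
one containing a translate of every $k$-element subset of $X$. Finally $A$ is
cut along the translates of $X$ into pieces of size at most $k$, and each piece
is placed in a translate of $U$. To apply the theorem one must also find $X$.
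This is done in \cite{ABS} for several families, including the solvable and the
symmetric groups, and it is suggested there that all finite groups may satisfy
the EN-condition.

We prove this stronger statement, and the proof is shorter than that of the
special case.
\begin{theorem}\label{mainthm}
Let $G$ be any group of sufficiently large order $n$. Every $A\subset G$ with
$\abs A\leq\sqrt n$ has a basis of size at most
\[
\frac{40\abs A\log\log n+2\sqrt n}{\log n}.
\]
In particular, $G$ satisfies the EN-condition.
\end{theorem}

Theorem~\ref{mainthm} contains Theorem~\ref{absthm}, with the same constant,
and also its consequences for particular groups \cite[Corollary~1.5]{ABS}.
We keep the shape of the basis in \cite{ABS}: a random set $U$, together with
multipliers that each take care of about $k\approx\log n/\log\log n$ elements
of $A$. The simplification is that we do not decide in advance which elements
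of $A$ go together. A random subset $U$ of the whole group already has many
translates containing $k$ points of $A$, and we pick some of these at random.
The only thing to check is that they do not overlap much inside $A$, which is
a count of pairs. The set $X$, the covering of $G$ and the universal sets are
then unnecessary. The general devices involved are standard. Covering a fixed
proportion of the points by a sparse random family is the basic step of
R\"odl's nibble \cite{Rodl}, and treating disjoint and overlapping pairs
separately is usual in the second moment method \cite[Chapter~4]{AS}.

With a little more care the same proof determines the constant. Let $f(G)$ be
the least $b$ such that every subset of $G$ with at most $\sqrt{\abs G}$
elements has a basis of size at most $b$.
\begin{theorem}\label{sharpthm}
As $n\to\infty$, uniformly over all groups $G$ of order $n$,
\[
f(G)=(4+o(1))\frac{\sqrt n\log\log n}{\log n}.
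\]
\end{theorem}

The next section contains the entire proof of Theorem~\ref{mainthm}.
Theorem~\ref{sharpthm} is proved in the section after it, and we end with a few
remarks. Throughout, $G$ is a group of order $n$, logarithms are natural, and
$L=\log n$.

\section{Small bases}
In this section $k=\lceil L/(20\log L)\rceil$. We first show that part of any
large set can be covered cheaply.

\begin{lemma}\label{mainlem}
If $A\subset G$ has size $m$, where $\sqrt n/L\leq m\leq\sqrt n$, then there are
$C,U\subset G$ with $\abs{CU\cap A}>\frac k2(\abs C+\abs U)$.
\end{lemma}
\begin{proof}
Put each element of $G$ in $U$ independently with probability
$p=n^{-1/2}L^{-2}$. Write $s=pn=\E\abs U$, and note that
$L^{-3}\leq pm\leq L^{-2}$. Call $g\in G$ \emph{rich} if $\abs{gU\cap A}\geq k$.

Fix $a\in A$, and let $R_g$ be the event that $g$ is rich and $a\in gU$. It
depends only on $U\cap g^{-1}A$, and is preserved by adding elements to $U$.
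Its probability is $pq$, where
\begin{equation}\label{qbound}
q=\Pr[\mathrm{Bin}(m-1,p)\geq k-1]\geq\binom{m-1}{k-1}p^{k-1}(1-p)^m
\geq\frac12\Bigl(\frac{pm}{k}\Bigr)^{k-1}.
\end{equation}
Since $pm/k\geq L^{-4}$, we have $q\geq\frac12n^{-1/5}$, and so $sq^2\geq1$.

Let $g\neq h$ and $I=g^{-1}A\cap h^{-1}A$. If $R_g$ and $R_h$ both hold, then
either $U$ meets $I$, or both events hold with $U\setminus I$ in place of $U$.
For $U\setminus I$ the two events are independent, and each has probability at
most $pq$. Hence
\begin{equation}\label{pair}
\Pr[R_g\cap R_h]\leq(pq)^2+\sum_{x:\ gx,\,hx\in A}
\Pr\bigl[\{x,\,g^{-1}a,\,h^{-1}a\}\subset U\bigr].
\end{equation}
For a given $x$ there are $m$ elements $g$ with $gx\in A$, and just one of them
has $g^{-1}a=x$. So the set $\{x,g^{-1}a,h^{-1}a\}$ has two elements for at most
$2m$ of the pairs $(g,h)$, and three for the others. Summing \eqref{pair} gives
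\begin{equation}\label{second}
\sum_{g\neq h}\Pr[R_g\cap R_h]\leq(sq)^2+n(2mp^2+m^2p^3)\leq(sq)^2+s\leq2(sq)^2.
\end{equation}

Now let $\lambda=1/4$, and put each rich element in $C$ independently with
probability $\lambda/(sq)\leq 1$. Let $N_a$ be the number of $g\in C$ with
$a\in gU$. Then $\E N_a=\lambda$, and $\E\binom{N_a}2\leq\lambda^2$ by
\eqref{second}. Inclusion--exclusion and the definition of richness give
\begin{equation}\label{means}
\E\abs{CU\cap A}\geq\sum_{a\in A}\E\Bigl[N_a-\binom{N_a}{2}\Bigr]
\geq(\lambda-\lambda^2)m,
\qquad
k\,\E\abs C\leq\sum_{a\in A}\E N_a=\lambda m.
\end{equation}
Also $k\,\E\abs U=ks<m/8$. Thus
$\frac k2\E(\abs C+\abs U)<\frac{3}{16}m\leq\E\abs{CU\cap A}$, and some outcome
has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Choose $B\subset G$ to maximize $\abs{BB\cap A}-\frac k2\abs B$. Comparison with
the empty set shows that $\abs B\leq2\abs A/k$. The set $A'=A\setminus BB$ has
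fewer than $\sqrt n/L$ elements, since otherwise Lemma~\ref{mainlem} applied to
$A'$ would make $B\cup C\cup U$ a better choice than $B$. Therefore
$B\cup A'\cup\{1\}$ is a basis for $A$ of size at most
$40\abs A(\log L)/L+\sqrt n/L+1$.
\end{proof}

\section{The sharp constant}
The last inequality in \eqref{second} needs $sq^2\geq1$. If we remember in
\eqref{pair} that $g$ is rich, it is enough for $sq$ to be moderately large,
and this allows a larger $k$. In this section we fix $0<\eps<1/5$, take $n$
large in terms of $\eps$, and let $k=\lceil L/((4+5\eps)\log L)\rceil$.

\begin{lemma}\label{sharplem}
If $A\subset G$ has size $m$, where $\sqrt n/L^{\eps}\leq m\leq\sqrt n$, then
there are $C,U\subset G$ with
$\abs{CU\cap A}>(1-2\eps)k(\abs C+2\abs U)$.
\end{lemma}
\begin{proof}
We follow the proof of Lemma~\ref{mainlem} with $p=n^{-1/2}L^{-1-\eps}$ and
$\lambda=\eps$. Now $L^{-1-2\eps}\leq pm\leq L^{-1}$, so \eqref{qbound} gives
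$q\geq\frac12n^{-(2+2\eps)/(4+5\eps)}$. As $(2+2\eps)/(4+5\eps)<1/2$, it follows
that $sq\geq L^5$. Since $k^2=o(m)$, the first inequality in \eqref{qbound} also
gives $q\geq(pm)^{k-1}/(2(k-1)!)$.

Inequality \eqref{pair} remains true if each event in the sum is intersected
with the event that $g$ is rich. Given that $\{x,g^{-1}a,h^{-1}a\}\subset U$,
richness requires at least $k-3$ other elements of $g^{-1}A$ to lie in $U$.
The probability of this is at most
\[
\binom m{k-3}p^{k-3}\leq\frac{(pm)^{k-3}}{(k-3)!}
\leq\frac{2k^2}{(pm)^2}\,q\leq L^5q.
\]
So in place of \eqref{second} we have
\[
\sum_{g\neq h}\Pr[R_g\cap R_h]\leq(sq)^2+L^5q\cdot s\leq2(sq)^2,
\]
and \eqref{means} follows as before. Finally $ks=O(m/\log L)$, so
\[
(1-2\eps)k\,\E(\abs C+2\abs U)\leq(\eps-2\eps^2+o(1))m
<(\eps-\eps^2)m\leq\E\abs{CU\cap A}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharpthm}]
Given $A\subset G$ with $\abs A\leq\sqrt n$, choose $B\subset G$ to maximize
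$\abs{BB\cap A}-(1-2\eps)k\abs B$. Then
\[
\abs B\leq\frac{\sqrt n}{(1-2\eps)k}
\leq\frac{4+5\eps}{1-2\eps}\cdot\frac{\sqrt n\log L}{L}.
\]
By Lemma~\ref{sharplem} and maximality, $A\setminus BB$ has fewer than
$\sqrt n/L^\eps$ elements. By Theorem~\ref{mainthm} it therefore has a basis of
size $o(\sqrt n(\log L)/L)$. Adding this basis to $B$ proves the upper bound,
as $\eps$ can be arbitrarily small.

The lower bound is the counting argument of Erd\H{o}s and Newman \cite{EN}.
Fix $0<c<4$, and let $m=\lfloor\sqrt n\rfloor$ and
$b=\lfloor c\sqrt n(\log L)/L\rfloor$. A set of size $b$ is a basis for at most
$\binom{b^2}m$ sets of size $m$. So $f(G)\leq b$ would imply
\[
\Bigl(\frac nm\Bigr)^m\leq\binom nm\leq\binom nb\binom{b^2}m
\leq\Bigl(\frac{en}b\Bigr)^b\Bigl(\frac{eb^2}m\Bigr)^m,
\]
and hence $m\log(n/(eb^2))\leq b\log(en/b)$. The two sides of the last
inequality are $(2+o(1))\sqrt n\log L$ and $(c/2+o(1))\sqrt n\log L$
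respectively, so it fails for large $n$.
\end{proof}

\section{Concluding remarks}
The constant $4$ is also the correct one for subsets of $\{1,\dotsc,n\}$ and
bases in $\Z$. The lower bound follows by reduction modulo $n$. For the upper
bound, represent the sets $C,U\subset\Z/n\Z$ of Lemma~\ref{sharplem} inside
$\{1,\dotsc,n\}$. Every element of $A$ that they cover modulo $n$ lies in
$C+(U\cup(U-n))$. Since the lemma counts $U$ twice, the maximization in the
proof of Theorem~\ref{sharpthm} can be carried out in $\Z$, and the small
leftover set is covered by lifting the basis from Theorem~\ref{mainthm}. As in
\cite{ABS}, these bases may contain negative integers. Bukh, van Hintum and
Keevash \cite{BHK} study the cost of forbidding them in general.

Associativity plays no role in our proofs, provided $g^{-1}a$ is read as the
solution of $gu=a$. The identity element can be avoided too, by writing all
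leftover elements as products with one fixed left factor. Thus in any Latin
square of order $n$, any $\sqrt n$ symbols appear together in a subarray with
at most $(4+o(1))\sqrt n\log\log n/\log n$ rows and at most as many columns.

Our method covers one given set $A$, and so it does not yield the separate
results of \cite{ABS} on $k$-universal sets. In particular, it does not address
the question raised there of whether every group of order $n$ has a
$k$-universal set of size $O_k(n^{1-1/k})$.

\end{document}
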